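# Proof of Kellner's conjectures on denominators of Bernoulli polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two conjectures of Kellner: the denominator of $B_n(x)-B_n$ has a prime factor greater than $\sqrt n$ for every $n>192$, and exactly ten Bernoulli polynomials of positive degree have a derivative with integer coefficients. We also settle the corresponding question for the second and third derivatives, and show that the number of differentiations needed to make $B_n(x)$ integral is asymptotic to $\sqrt n$.

2020 *Mathematics Subject Classification.* Primary 11B68; Secondary 11A63, 11N05.

## 1. Introduction

The Bernoulli polynomials $B_n(x)$ and the Bernoulli numbers $B_n=B_n(0)$ come from the expansion
$$\frac{ze^{xz}}{e^z-1}=\sum_{n=0}^\infty B_n(x)\frac{z^n}{n!}.$$
For $n\ge1$ their differences and derivatives are
$$B_n(x+1)-B_n(x)=nx^{n-1},\qquad B_n'(x)=nB_{n-1}(x).\tag{1.1}$$
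Let $D_n$ be the least positive integer such that $D_n(B_n(x)-B_n)\in\mathbb Z[x]$, and let $s_p(n)$ be the sum of the digits of $n$ in a prime base $p$. Kellner and Sondow [KS] showed that
$$D_n=\prod_{s_p(n)\ge p}p.\tag{1.2}$$

In 2017 Kellner [Ke1] conjectured that $D_n$ has a prime factor greater than $\sqrt n$ whenever $n>192$. Bordellès, Luca, Moree and Shparlinski [BLMS] proved, by means of exponential sums, that the number of such prime factors is asymptotic to $2\sqrt n/\log n$. This gives the conjecture for all sufficiently large $n$, with no numerical threshold.

A related question asks which Bernoulli polynomials have integral derivatives. For $k\ge1$ put
$$S_k=\{n\ge1:\ B_n^{(k)}(x)\in\mathbb Z[x]\},$$
so that $S_1\subseteq S_2\subseteq\cdots$. Ten elements of $S_1$ are known [OEIS, A094960]. Using [BLMS], Kellner [Ke2] proved that the sets $S_k$ are finite. He computed their small elements for $k\le 3$, and stated the conjecture that $S_1$ has no further element.

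To our knowledge both conjectures have remained open. We prove them here.

**Theorem 1.1.** *For every integer $n>192$ there is a prime $p>\sqrt n$ with $s_p(n)\ge p$. Thus $D_n$ has a prime factor greater than $\sqrt n$. For $n=192$ there is no such prime.*

**Theorem 1.2.** *We have*
$$S_1=\{1,2,4,6,10,12,28,30,36,60\}.\tag{1.3}$$
*Moreover, with $a\text{–}b$ standing for all integers from $a$ to $b$,*
$$S_2=\{1\text{–}7,\ 9\text{–}13,\ 15,16,21,25,\ 28\text{–}31,\ 36,37,55,57,60,61,70,121,190\}\tag{1.4}$$
*and*
$$\begin{aligned}S_3=\{&1\text{–}18,\ 20\text{–}22,\ 25,26,\ 28\text{–}32,\ 35\text{–}38,\ 42,50,52,\ 55\text{–}58,\ 60\text{–}62,\ 66,\\ &70\text{–}72,\ 78,80,92,110,121,122,156,176,177,190,191,210,392\}.\end{aligned}\tag{1.5}$$

Write $\operatorname{rad}(m)$ for the product of the distinct primes dividing $m$. Theorem 1.2 also solves the equation $D_n=\operatorname{rad}(n+1)$ (cf. [Ke2]).

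**Corollary 1.1.** *A positive integer $n$ satisfies $D_n=\operatorname{rad}(n+1)$ if and only if*
$$n\in\{3,5,8,9,11,27,29,35,59\}.$$

*Proof.* For these nine values, (1.2) gives $D_n=2,6,3,10,6,14,30,6,30$ respectively, as required.

Conversely, suppose that $D_n=\operatorname{rad}(m)$ with $m=n+1$. Then $m(B_n(x)-B_n)\in\mathbb Z[x]$. The derivative of this polynomial is $B_m''(x)$, so $m\in S_2$. By (1.2), $m$ is not prime. If $m$ is odd, then $s_2(m-1)=1$, and (1.4) leaves only $m=9$. The values $m=16,70,190$ are impossible, since $3\nmid m$ while $s_3(m-1)\ge3$. The remaining even composite elements of (1.4) are $4,6,10,12,28,30,36,60$. $\square$

The proofs rest on the fact that $t+n/t$ varies slowly just above $t=\sqrt n$. Primes $p>\sqrt n$ with $s_p(n)<p$ turn out to give distinct integers $\lfloor p+n/p\rfloor$, and in a suitable short interval there are more primes than available integers. Section 2 carries this out and proves Theorems 1.1 and 1.2. In Section 3 we treat derivatives of arbitrary order and show that $|S_k|\sim\max S_k\sim k^2$.

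## 2. Proofs of Theorems 1.1 and 1.2

The letters $p$ and $q$ denote primes. A polynomial over $\mathbb Q$ is *$p$-integral* if $p$ divides the denominator of none of its coefficients. Lemma 2.1 and Lemma 2.2(i) are forms of the denominator formulas in [KS] and [Ke2]. We derive them from (1.1) for completeness.

**Lemma 2.1.** *Let $m\ge0$. Then $pB_m(x)$ is $p$-integral, and $B_m(x)$ is $p$-integral if and only if $s_p(m)<p-1$.*

*Proof.* Compute $(B_{m+1}(x+p)-B_{m+1}(x))/(m+1)$ once as a sum of $p$ differences and once by Taylor's formula. By (1.1) this gives
$$\sum_{i=0}^{p-1}(x+i)^m=\sum_{j=0}^m\binom mj\frac{p^j}{j+1}\cdot pB_{m-j}(x).$$
The number $p^j/(j+1)$ is $p$-integral, so the first assertion follows by induction on $m$.

For $j\ge1$ this number is divisible by $p$, unless $(p,j)=(2,1)$. Hence, if $p$ is odd or $m$ is even,
$$pB_m(x)\equiv\sum_{i=0}^{p-1}(x+i)^m\equiv-\sum_{\substack{0<j\le m\\ p-1\mid j}}\binom mjx^{m-j}\pmod p.$$
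By Lucas' theorem, $p\nmid\binom mj$ exactly when each base $p$ digit of $j$ is at most the corresponding digit of $m$. Also $j\equiv s_p(j)\pmod{p-1}$. So the last sum is nonzero modulo $p$ if and only if $s_p(m)\ge p-1$.

If $p=2$ and $m$ is odd, then $s_2(m)\ge1$, and $B_m(x)$ is not $2$-integral because its coefficient of $x^{m-1}$ is $-m/2$. $\square$

Let $n$ and $k$ be positive integers, and write $n=ap+b$ with $0\le b<p$. We call $p$ a *$k$-witness* of $n$ if
$$b\ge k\qquad\text{and}\qquad s_p(n)\ge p+k-1.\tag{2.1}$$

**Lemma 2.2.** (i) *We have $n\in S_k$ if and only if $n$ has no $k$-witness.*

(ii) *If $p$ is a $k$-witness of $n$, then it is a $k$-witness of every integer $n'$ with $n\le n'<(a+1)p$.*

(iii) *If $p$ is a $k$-witness of $n$, then $k<p<n/k$ and $n\ge k(k+2)$.*

*Proof.* (i) If $k>n$, then $B_n^{(k)}(x)=0$ and there is no witness. Otherwise
$$B_n^{(k)}(x)=n(n-1)\cdots(n-k+1)B_{n-k}(x).$$
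By Lemma 2.1, this fails to be $p$-integral exactly when $p\nmid n(n-1)\cdots(n-k+1)$ and $s_p(n-k)\ge p-1$. The first condition says that $b\ge k$, and in that case $s_p(n-k)=s_p(n)-k$.

(ii) Passing from $n$ to $n'$ increases both the last digit and the digit sum by $n'-n$.

(iii) We have $k\le b\le p-1$ and $a\ge s_p(a)=s_p(n)-b\ge k$. Thus $n\ge kp+k\ge k(k+2)$. $\square$

The next lemma is the main step.

**Lemma 2.3.** *Put $N_p=p+\lfloor n/p\rfloor$.*

(i) *If $p>\sqrt n$ is not a $k$-witness of $n$, then*
$$p-1+\frac{n-k+1}{p-1}\le N_p\le p+\frac np.\tag{2.2}$$

(ii) *Let $p<q$ be odd primes with $p>\sqrt n$ and $p(p+2-k)>n$. If $q$ is not a $k$-witness of $n$, then $N_p<N_q$.*

*Proof.* (i) Here $a\le p-1$ and $s_p(n)=a+b$, so the second condition in (2.1) implies the first. As $p$ is not a witness, $a+b\le p+k-2$. Therefore
$$n-k+1=a(p-1)+(a+b-k+1)\le(a+1)(p-1).$$
This is the left inequality in (2.2), and the right one is trivial.

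(ii) The function $t+(n-k+1)/t$ increases for $t\ge\sqrt n$, and $q-1\ge p+1$. Applying (i) to $q$, we get
$$N_q-N_p\ge p+1+\frac{n-k+1}{p+1}-p-\frac np=\frac{p(p+2-k)-n}{p(p+1)}>0.\qquad\square$$

For large $n$ we combine Lemma 2.3 with two explicit estimates for $\theta(t)=\sum_{p\le t}\log p$. Rosser and Schoenfeld [RS, Theorem 18] proved that
$$t-2.06\sqrt t<\theta(t)<t\qquad(0<t\le10^8),\tag{2.3}$$
and Dusart [Du, Theorem 4.2] proved that
$$|\theta(t)-t|<\frac{0.2\,t}{\log^2t}\qquad(t\ge3594641).\tag{2.4}$$

**Lemma 2.4.** *If $n\ge10^8$ and $1\le k\le\sqrt n/(20\log n)$, then $n$ has a $k$-witness greater than $\sqrt n$.*

*Proof.* Put $y=\sqrt n$, $L=\log y$ and $h=y/(2L)$. Then $k\le h/20$. Since $y\ge10^4$, we also have
$$L>9.2,\qquad h<0.06y,\qquad \frac L{\sqrt y}<0.0922,\qquad \frac hL>58.$$
Let $r$ be the number of primes in $(y+k,y+h]$, and suppose that none of them is a $k$-witness. By Lemma 2.3(ii), the corresponding integers $N_p$ are distinct. Since
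$$p+\frac np=2y+\frac{(p-y)^2}p,$$
they all lie in $(2y-1,\ 2y+h^2/y]$. Hence
$$r<\frac{h^2}y+2=\frac h{2L}+2.\tag{2.5}$$

Next we claim that
$$\theta(y+h)-\theta(y+k)>h-k-0.4h\ge0.55h.$$
If $y+h\le10^8$, this follows from (2.3), because
$$2.06\sqrt{1.06y}<\frac{4.25L}{\sqrt y}\,h<0.4h.$$
If $y+h>10^8$, then $y>9\cdot10^7$. In this case (2.4) applies at both endpoints, and the total error is less than $0.424y/L^2=0.848h/L<0.4h$.

As $\log(y+h)<L+0.06<1.007L$, the claim gives $r>0.546h/L$. Together with (2.5) this yields $0.046h/L<2$, which contradicts $h/L>58$. $\square$

For smaller $n$, two primes that are close together cover a long range.

**Lemma 2.5.** *Let $p<q$ be odd primes, and let $g=q-p$. If*
$$\frac{q\,(g(p-1)+2)}{g+1}<n<p(p-1),\tag{2.6}$$
*then $p$ or $q$ is a $3$-witness of $n$, and both exceed $\sqrt n$.*

*Proof.* Clearly $p>\sqrt n$. If neither prime is a $3$-witness, then Lemma 2.3 gives
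$$1\le N_q-N_p\le q+\frac nq-(p-1)-\frac{n-2}{p-1}=g+1+\frac2{p-1}-\frac{(g+1)n}{q(p-1)}.$$
This contradicts the left inequality in (2.6). $\square$

**Lemma 2.6.** *Every positive integer not listed in (1.5) has a $3$-witness. Every $n>192$ outside the set*
$$E=\{193\text{–}195,\ 209,210,391,392,\ 414\text{–}417,\ 506,1038,1039,1081,1082\}$$
*has a $3$-witness greater than $\sqrt n$.*

*Proof.* (a) For $n\ge10^8$ we have $\sqrt n/(20\log n)>3$, so Lemma 2.4 applies.

(b) For twin primes $p$ and $p+2$, the interval (2.6) is $2p(p+2)/3<n<p(p-1)$. Consider the following two lists of smaller members of twin pairs:
$$137,\ 149,\ 179,\ 197,\ 239,\ 281,\ 311,\ 347,\ 419,\ 461,\ 521,\ 617;$$
$$809,\ 881,\ 1061,\ 1289,\ 1487,\ 1787,\ 2141,\ 2591,\ 3167,\ 3851,\ 4649,\ 5657,\ 6869,\ 8387,\ 10007.$$
In each list, consecutive terms $p<p'$ satisfy $2p'(p'+2)<3p(p-1)$, so their intervals overlap. The first list covers $12696\le n\le380071$, and the second covers $437400\le n\le100130041$. The pair $(673,677)$ covers $364227\le n\le452255$. Thus Lemma 2.5 settles the range $12696\le n<10^8$. It also settles the following ranges.

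| $(p,q)$ | $n$ | $(p,q)$ | $n$ |
|---|---|---|---|
| (29, 31) | 600–811 | (73, 79) | 4899–5255 |
| (41, 43) | 1176–1639 | (79, 83) | 5213–6161 |
| (43, 47) | 1599–1805 | (83, 89) | 6281–6805 |
| (59, 61) | 2400–3421 | (101, 103) | 6936–10099 |
| (71, 73) | 3456–4969 | (109, 113) | 9809–11771 |

(c) For the remaining integers we exhibit witnesses. An entry $n_p$ below means that $p$ is a $3$-witness of $n$, which is checked from (2.1). By Lemma 2.2(ii), the entry covers every integer from $n$ up to, but not including, the next multiple of $p$. For example, $812=19\cdot41+33$ and $19+33\ge43$, so $812_{41}$ covers $812\text{–}819$.

The integers $n\le608$ not listed in (1.5) are covered by
$$\begin{gathered}
19_5,\ 23_5,\ 27_7,\ 33_7,\ 39_7,\ 43_5,\ 45_7,\ 49_5,\ 51_{13},\ 53_{11},\ 59_5,\ 63_{11},\ 67_{17},\ 68_5,\\
73_{11},\ 77_{13},\ 79_5,\ 81_7,\ 84_{11},\ 88_7,\ 91_{23},\ 93_{11},\ 99_{13},\ 104_{11},\ 111_{13},\ 117_{11},\\
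123_{13},\ 130_7,\ 133_{17},\ 136_{13},\ 143_7,\ 147_{13},\ 157_{23},\ 161_{13},\ 169_{19},\ 171_7,\ 175_{11},\\
178_7,\ 182_{17},\ 187_{19},\ 192_7,\ 196_{17},\ 204_{19},\ 209_7,\ 211_{17},\ 221_{19},\ 228_{17},\ 238_{19},\\
247_{17},\ 255_{19},\ 266_{17},\ 272_{23},\ 276_{17},\ 289_{23},\ 299_{19},\ 304_{31},\ 310_{19},\ 323_{41},\\
328_{19},\ 342_{29},\ 348_{19},\ 361_{23},\ 368_{29},\ 377_{23},\ 391_7,\ 393_{31},\ 403_{23},\ 414_{11},\\
418_{47},\ 423_{23},\ 437_{37},\ 444_{23},\ 460_{31},\ 465_{23},\ 483_{29},\ 493_{23},\ 506_{13},\ 507_{29},\\
522_{23},\ 529_{41},\ 533_{67},\ 536_{29},\ 551_{31},\ 558_{47},\ 564_{29},\ 580_{37},\ 592_{29}.
\end{gathered}$$
The range $812\text{–}1183$ is covered by
$$\begin{gathered}
812_{41},\ 820_{29},\ 841_{37},\ 851_{31},\ 868_{37},\ 888_{43},\ 903_{31},\ 930_{41},\ 943_{37},\\
962_{107},\ 963_{41},\ 984_{37},\ 999_{53},\ 1007_{41},\ 1025_{37},\ 1036_{173},\ 1038_5,\ 1040_{149},\\
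1043_{41},\ 1066_{47},\ 1081_{19},\ 1083_{37},\ 1110_{47},\ 1128_{37},\ 1147_{43},\ 1161_{37}.
\end{gathered}$$
The range $1806\text{–}2418$ is covered by
$$\begin{gathered}
1806_{47},\ 1833_{53},\ 1855_{47},\ 1880_{53},\ 1908_{47},\ 1927_{53},\ 1961_{47},\ 1974_{71},\\
1988_{47},\ 2021_{73},\ 2044_{61},\ 2074_{47},\ 2115_{53},\ 2120_{47},\ 2162_{53},\ 2173_{47},\\
2209_{59},\ 2242_{53},\ 2279_{59},\ 2301_{53},\ 2332_{59},\ 2360_{53},\ 2385_{59}.
\end{gathered}$$
The ranges $3422\text{–}3480$, $6162\text{–}6307$ and $6806\text{–}6941$ are covered by
$$3422_{73},\ 3431_{59};\qquad 6162_{83},\ 6225_{79},\ 6241_{83};\qquad 6806_{89},\ 6853_{83},\ 6889_{89}.$$
Finally, the range $11772\text{–}12699$ is covered by
$$\begin{gathered}
11772_{113},\ 11865_{127},\ 11938_{113},\ 11978_{127},\ 12065_{173},\ 12110_{113},\ 12204_{139},\ 12232_{113},\\
12317_{137},\ 12330_{113},\ 12430_{127},\ 12446_{113},\ 12543_{127},\ 12573_{113},\ 12656_{127}.
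\end{gathered}$$
This proves the first assertion.

(d) The witnesses in (a) and (b) exceed $\sqrt n$. An entry $n_p$ with $n<p^2$ covers only integers below $p^2$. The only other entries that cover an integer greater than $192$ are
$$192_7,\quad 209_7,\quad 391_7,\quad 414_{11},\quad 506_{13},\quad 1038_5,\quad 1081_{19}.$$
The integers greater than $192$ that they cover, together with the elements $210$ and $392$ of (1.5), make up $E$. The second assertion follows. $\square$

*Proof of Theorem 1.1.* By Lemma 2.6 we need only treat $n\in E$. In each of these cases the following prime $p>\sqrt n$ satisfies $s_p(n)\ge p$.

| $n$ | 193–195, 209, 210 | 391, 392 | 414 | 415–417 | 506 | 1038, 1039 | 1081, 1082 |
|---|---|---|---|---|---|---|---|
| $p$ | 17 | 31 | 83 | 47 | 29 | 149 | 37 |

The statement about $D_n$ follows from (1.2).

Now suppose that $p>\sqrt{192}$ and $s_p(192)\ge p$. Write $192=ap+b$ with $0\le b<p$, and put $c=a+1$. Then $c\le12$, since $p\ge17$. The inequality $a+b\ge p$ gives $c(p-1)<192<cp$. So $c\nmid192$ and $p=\lceil192/c\rceil$. For $c=5,7,9,10,11$ this gives $39,28,22,20,18$, none of which is prime. $\square$

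*Proof of Theorem 1.2.* The integers listed in (1.3)–(1.5) are the known elements of $S_1$, $S_2$ and $S_3$ (see [Ke2]). By Lemma 2.2, their membership can be confirmed by checking that (2.1) fails for each prime $p$ with $k<p<n/k$. It remains to show that there are no other elements.

For $S_3$ this follows from Lemmas 2.2(i) and 2.6.

Next, $S_2\subseteq S_3$, and thirty elements of (1.5) are absent from (1.4). The prime $3$ is a $2$-witness of
$$8,14,17,20,26,32,35,38,50,56,62,71,80,92,110,122,176,191,392,$$
and the prime $5$ is a $2$-witness of $18,22,42,58,72,78$. The other five, namely $52,66,156,177,210$, have the $2$-witnesses $11,17,23,7,17$ respectively. This proves (1.4).

Finally, $S_1\subseteq S_2$. The prime $2$ is a $1$-witness of every odd $n\ge3$, and the prime $3$ is a $1$-witness of $16$, $70$ and $190$. Removing these integers from (1.4) leaves (1.3). $\square$

## 3. Final remarks

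Let $\kappa(n)$ be the least positive integer $k$ with $B_n^{(k)}(x)\in\mathbb Z[x]$. Thus $n\in S_k$ if and only if $\kappa(n)\le k$, and Kellner's finiteness theorem says that $\kappa(n)\to\infty$. Lemma 2.4 gives the explicit bound
$$\kappa(n)>\frac{\sqrt n}{20\log n}\qquad(n\ge10^8),$$
which reduces the determination of any given $S_k$ to a finite computation. The next theorem gives the asymptotic behaviour of $\kappa(n)$.

**Theorem 3.1.** *For all $n\ge1$ we have $\kappa(n)\le\sqrt{n+1}$, with equality when $n+1$ is the square of a prime. For every $\varepsilon>0$ and all sufficiently large $n$,*
$$\kappa(n)>\sqrt n-n^{0.49+\varepsilon}.\tag{3.1}$$
*Consequently, both $|S_k|$ and $\max S_k$ equal $k^2+O_\varepsilon(k^{1.98+\varepsilon})$.*

As in [BLMS], we study the fractional parts $\{n/p\}$ by exponential sums. Let $\Lambda$ be the von Mangoldt function, and put $e(t)=e^{2\pi it}$. We use the following case of a theorem of Granville and Ramaré [GR, Theorem 9]: if $y$ is sufficiently large, $y\le y'\le2y$ and $X\ge y^2$, then
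$$\sum_{y<m\le y'}\Lambda(m)\,e(X/m)\ll X^{1/12}y^{19/24}\log^3y.\tag{3.2}$$
We also use the prime number theorem in short intervals [In]: for fixed $\lambda\in(5/8,1)$,
$$\sum_{y<m\le y+y^\lambda}\Lambda(m)\sim y^\lambda\qquad(y\to\infty).\tag{3.3}$$

*Proof of Theorem 3.1.* (a) The upper bound is trivial if $\kappa(n)=1$. Otherwise $n$ has a $(\kappa(n)-1)$-witness, and Lemma 2.2(iii) gives $n\ge\kappa(n)^2-1$. Also, $p$ is a $(p-1)$-witness of $p^2-1$, so $\kappa(p^2-1)=p$.

(b) To prove (3.1) we may assume that $\varepsilon<1/50$. Put
$$y=\sqrt n,\qquad \eta=y^{-1/50+\varepsilon},\qquad H=\lceil\eta^{-1}\log y\rceil,\qquad I=(y,\ y+\eta y].$$
By (3.3), $\Psi:=\sum_{m\in I}\Lambda(m)\sim\eta y$. Let $W$ be the sum of $\Lambda(m)$ over those $m\in I$ with $\{n/m\}\ge1-\eta$. The Erdős–Turán inequality (see [Mo, Chapter 1]), applied with the nonnegative weights $\Lambda(m)$, gives
$$|W-\eta\Psi|\ll\frac\Psi H+\sum_{j=1}^H\frac1j\left|\sum_{m\in I}\Lambda(m)\,e(jn/m)\right|.$$
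By (3.2) with $X=jy^2$, the right-hand side is
$$\ll\frac{\eta^2y}{\log y}+H^{1/12}y^{23/24}\log^3y\ll\eta^2y\left(\frac1{\log y}+y^{-25\varepsilon/12}\log^4y\right).$$
Hence $W\sim\eta^2y$. Proper prime powers contribute only $O(\sqrt y\log^2y)$ to $W$. So, for large $n$, there is a prime $p\in I$ with $\{n/p\}\ge1-\eta$.

Write $n=ap+b$ with $0\le b<p$. Then $a+1>n/p\ge(1-\eta)y$ and $p-b\le\eta p\le2\eta y$. Therefore
$$k:=s_p(n)-p+1=(a+1)-(p-b)>(1-3\eta)y,$$
and $k$ is positive for large $n$. Since $a\le p-1$, we also have $k\le b$. Thus $p$ is a $k$-witness of $n$, and
$$\kappa(n)>k>\sqrt n-3n^{0.49+\varepsilon/2}.$$
This implies (3.1).

(c) By Lemma 2.2(iii), $S_k$ contains every positive integer below $k(k+2)$. If $n\in S_k$ is large, then (3.1) gives $\sqrt n<k+n^{0.49+\varepsilon}$. For $\varepsilon<0.01$ this yields first $n\ll_\varepsilon k^2$, and then $\sqrt n\le k+O_\varepsilon(k^{0.98+2\varepsilon})$. Hence
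$$k^2\le|S_k|\le\max S_k\le k^2+O_\varepsilon(k^{1.98+2\varepsilon}).$$
As $\varepsilon$ is arbitrary, the last assertion follows. $\square$
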